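\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumptions}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\trunc}[1]{[\![#1]\!]}
\newcommand{\nrm}[1]{\|#1\|_{\star}}
\newcommand{\orth}{\operatorname{orth}}

\title{Quasi-optimal parallel integrators of arbitrary order\\
for dynamical low-rank approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Robust error bounds for dynamical low-rank integrators assume that the vector field is almost tangent to the manifold of rank $r$ matrices. We construct a randomized parallel integrator of arbitrary order $p$ that needs no such assumption. Its error is at most a constant times $\delta+h^p+\eta_r$, where $\delta$ is the initial error, $h$ is the step size, and $\eta_r$ is the best rank $r$ approximation error of the exact solution. The constant is independent of singular values, rank and dimensions. On average, a step takes $O(r)$ matrix-vector products with the vector field, and the storage exceeds that of a rank $r$ factorization by a factor $O(p\log(1/h))$. No deterministic method based on a dimension-independent number of such products satisfies this bound. Under the usual tangency assumption, we also show that the deterministic parallel integrator attains order $2q$ with differential equations of rank $qr$, at most half the rank required so far, and we give a matching lower bound for its local error.
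\end{abstract}

\noindent\textbf{Keywords.} dynamical low-rank approximation, matrix differential equations, randomized sketching

\noindent\textbf{MSC codes.} 65L05, 65L20, 65L70, 65F55

\section{Introduction}\label{sec:intro}
Dynamical low-rank approximation (DLRA) \cite{KL} solves a large matrix differential equation by evolving a factorization of rank $r$. The equations for the factors become singular as the smallest retained singular value tends to zero. One therefore uses \emph{robust} integrators, whose error bounds do not depend on this singular value. The first examples were the projector--splitting integrator \cite{LO,KLW} and the basis-update \& Galerkin (BUG) integrators \cite{CL,CKL22}.

The parallel BUG integrator \cite{CKL24} solves the equations for all three factors simultaneously and has order one. Kusch \cite{Kusch} raised the order to two with equations of rank $2r$. Hauck, Kusch and Schotth\"ofer \cite{HKS} obtained every order $p$ with equations of rank $sr$, where $s\ge p$ is the number of stages of an explicit Runge--Kutta method that generates the bases. Among sequential methods, order two was reached by the midpoint BUG integrator \cite{CEKL}, and higher orders in \cite{KV,NR,ZH,Zhang}. Apart from truncation terms, these works prove bounds of the form $C(\delta+h^p+\eps_r)$. Here $\delta$ is the initial error, $h$ is the step size, and $\eps_r$ bounds the component of the vector field normal to the low-rank manifold.

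The natural benchmark, however, is the best rank $r$ approximation error $\eta_r$ of the exact solution, and $\eps_r$ can be large even when $\eta_r=0$. Randomized Runge--Kutta methods \cite{LCK} avoid tangent projections (see also \cite{Carrel}), but their analysis assumes that the flow from every rank $r$ matrix leaves the manifold slowly. Iterative thresholding gives near-optimal ranks for linear Schr\"odinger-type problems \cite{BDS}. For general equations, Dolbeault, Sachsenmaier and Zoccolan \cite{DSZ} recently gave a step-truncation method of arbitrary order whose ranks are within a factor $O(1/h)$ of the best approximation ranks. They show that the dependence on $h$ cannot be dropped for their scheme.

This work gives two parallel integrators and two lower bounds.
\begin{itemize}
\item \emph{Order $2q$ at rank $qr$}: Variant~1 solves the same differential equations as \cite{Kusch,HKS}, in bases extrapolated to the Gauss nodes. It has order two at rank $r$ and order four at rank $2r$, and its bases require no evaluation of the vector field (Theorem~\ref{th:gauss}).
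\item \emph{A quasi-optimal error bound}: Variant~2 uses random bases and satisfies the bound $C(\delta+h^p+\eta_r)$ for every $p$. It needs only a Lipschitz continuous vector field and a smooth exact solution. Its output has rank at most $r$, and it takes $O(r)$ matrix-vector products per step on average (Theorem~\ref{th:main}). This is the main result.
\item \emph{Lower bounds}: The rank in Variant~1 is minimal when the bases are chosen from the solution (Proposition~\ref{pr:rank}). Deterministic methods based on matrix-vector products cannot replace $\eps_r$ by $\eta_r$ (Proposition~\ref{pr:det}).
\end{itemize}
Variant~1 is a multistep method and needs starting values. Variant~2 is explicit and stores $O(\log(1/h))$ pairs of sketches. As in \cite{Kusch,HKS}, the constants depend on the Lipschitz constant of the vector field. The paper is theoretical and contains no numerical experiments.

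Section~\ref{sec:background} reviews DLRA, the parallel integrator and random sketches. Section~\ref{sec:methods} defines the two variants and discusses their costs. The error bounds are proved in Section~\ref{sec:error} and the lower bounds in Section~\ref{sec:lower}.

\section{Background}\label{sec:background}
\subsection{Dynamical low-rank approximation}
Consider
\begin{equation}\label{eq:ode}
\dot A(t)=F(t,A(t)),\qquad A(0)=A_0\in\R^{m\times n},\qquad 0\le t\le T,
\end{equation}
on the grid $t_k=kh$, and fix $1\le r<\min(m,n)$. We write $\|\cdot\|$ for the Frobenius norm and for the operator norm that it induces on linear maps of matrices. Let $\mathcal M_r$ be the manifold of rank $r$ matrices. At $Y=USV^\top\in\mathcal M_r$, where $U$ and $V$ have $r$ orthonormal columns, the orthogonal projector onto the tangent space is
\[
P(Y)Z=Z-(I-UU^\top)Z(I-VV^\top).
\]
DLRA replaces \eqref{eq:ode} by $\dot Y=P(Y)F(t,Y)$.

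Let $\trunc Z$ be a best approximation of $Z$ of rank at most $r$, and set
\[
d(Z)=\|Z-\trunc Z\|,\qquad \eta_r=\max_{0\le t_k\le T}d(A(t_k)).
\]
As a distance function, $d$ is $1$-Lipschitz. Hence, for all matrices $X$ and $Z$,
\begin{equation}\label{eq:trunc}
\|\trunc X-Z\|\le d(X)+\|X-Z\|\le d(Z)+2\|X-Z\|.
\end{equation}

\subsection{The parallel basis-update \& Galerkin integrator}\label{sec:parallel}
Let $Y_k$ be given, together with matrices $\wh U$ and $\wh V$ with orthonormal columns. A parallel step integrates the three independent equations
\begin{equation}\label{eq:KLS}
\begin{aligned}
\dot K&=F(t,K\wh V^\top)\wh V, & K(t_k)&=Y_k\wh V,\\
\dot L&=F(t,\wh UL^\top)^\top\wh U, & L(t_k)&=Y_k^\top\wh U,\\
\dot S&=\wh U^\top F(t,\wh US\wh V^\top)\wh V,\qquad & S(t_k)&=\wh U^\top Y_k\wh V
\end{aligned}
\end{equation}
up to $t_{k+1}$. To combine the results, define the commuting orthogonal projectors
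\[
\Pi_KZ=Z\wh V\wh V^\top,\qquad \Pi_LZ=\wh U\wh U^\top Z,\qquad
\Pi_S=\Pi_K\Pi_L,\qquad \Pi_\perp=(I-\Pi_K)(I-\Pi_L).
\]
The matrices $W_K=K\wh V^\top$, $W_L=\wh UL^\top$ and $W_S=\wh US\wh V^\top$ satisfy
\begin{equation}\label{eq:galerkin}
\dot W_\nu=\Pi_\nu F(t,W_\nu),\qquad W_\nu(t_k)=\Pi_\nu Y_k,\qquad \nu\in\{K,L,S\}.
\end{equation}
The projectors $\mathcal Q_K=\Pi_K-\Pi_S$, $\mathcal Q_L=\Pi_L-\Pi_S$, $\mathcal Q_S=\Pi_S$ and $\Pi_\perp$ are mutually orthogonal and sum to the identity. Moreover, $\mathcal Q_\nu\Pi_\nu=\mathcal Q_\nu$. The augmented solution is
\begin{equation}\label{eq:assemble}
\wh Y=\sum_\nu\mathcal Q_\nu W_\nu(t_{k+1})+\Pi_\perp Y_k
=Y_k+\sum_\nu\mathcal Q_\nu\bigl(W_\nu(t_{k+1})-W_\nu(t_k)\bigr),
\end{equation}
and a truncation of $\wh Y$ gives $Y_{k+1}$. In \cite{CKL24,HKS} and in the second variant of \cite{Kusch}, the bases contain those of $Y_k$. Then $\Pi_\perp Y_k=0$, which is the zero block of the augmented coefficient matrix in these papers.

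\begin{assumption}
For a given order $p$, we refer to the following conditions.
\begin{enumerate}
\item[(A1)] $F$ is continuous, and $\|F(t,X)-F(t,Z)\|\le L_F\|X-Z\|$ for all $t,X,Z$, with $L_F>0$.
\item[(A2)] The exact solution is $C^{p+1}$, with $\|A^{(i)}(t)\|\le M$ for $1\le i\le p+1$.
\item[(A3)] $Y_0$ has rank at most $r$, and $\|Y_0-A_0\|\le\delta$.
\item[(A4)] $\|(I-P(Y))F(t,Y)\|\le\eps_r$ for all $t$ and all $Y\in\mathcal M_r$.
\item[(A5)] For $p=2q$, there are linear maps $\mathcal J(t)$, of class $C^q$ in $t$, such that $\|\mathcal J^{(i)}(t)\|\le M$ for $0\le i\le q$ and
\[
\|F(t,Z)-F(t,A(t))-\mathcal J(t)(Z-A(t))\|\le M\|Z-A(t)\|^2\quad\text{for all }t,Z.
\]
\end{enumerate}
\end{assumption}
Condition (A5) holds with $\mathcal J(t)=\partial_YF(t,A(t))$, after enlarging $M$, if $F$ has continuous bounded derivatives of orders $1,\dots,q+1$. Smoothness of $F$ also enters \cite{Kusch,HKS}, where order conditions are applied to \eqref{eq:KLS}. The known bounds, which we quote only for comparison, are as follows.

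\begin{theorem}[\cite{Kusch} for $p=2$, \cite{HKS} for general $p$]\label{th:known}
Let $F$ be bounded and sufficiently smooth, and assume (A1)--(A4). With truncation tolerance $\vartheta$, the parallel integrators of these papers satisfy
\[
\|Y_k-A(t_k)\|\le C(\delta+h^p+\eps_r+k\vartheta),\qquad 0\le kh\le T,
\]
with $C$ independent of singular values. For the second variant of \cite{Kusch}, $\eps_r$ can be replaced by $\eps_{2r}+h\eps_r$.
\end{theorem}

\subsection{Low-rank approximation from random sketches}
Let $\Omega\in\R^{n\times\ell}$ and $\Psi\in\R^{m\times\ell'}$ be independent Gaussian matrices, meaning that their entries are independent and standard normal. Given the sketches $K=Z\Omega$ and $L=Z^\top\Psi$ of a matrix $Z$, the generalized Nystr\"om approximation is
\[
\mathcal N(K,L;\Psi)=Q(\Psi^\top Q)^+L^\top,\qquad Q=\orth(K).
\]
Here $\orth$ returns an orthonormal basis of the range, and ${}^+$ is the pseudoinverse. We fix measurable choices of $\orth$ and $\trunc\cdot$. The next lemma is a version of the bounds in \cite{HMT,TYUC}. We include the proof to fix the constants.

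\begin{lemma}\label{le:sketch}
Let $Z$ be deterministic and $Y=\trunc{\mathcal N(Z\Omega,Z^\top\Psi;\Psi)}$.
\begin{enumerate}
\item[(a)] If $\ell\ge2r+1$ and $\ell'\ge2\ell+1$, then $(\E\|Y-Z\|^2)^{1/2}\le5\,d(Z)$.
\item[(b)] If $\ell\ge4r$ and $\ell'\ge4\ell$, then $\|Y-Z\|\le53\,d(Z)$ with probability at least $1-4e^{-\ell/32}$.
\end{enumerate}
\end{lemma}
\begin{proof}
For a fixed matrix $R$ and independent Gaussian matrices $G_1,G_2$ with $b$ rows, where $G_1$ has $a$ columns, put
\[
\Phi=\|R\|^2+\|G_1^+G_2R\|^2.
\]
If $b\ge2a+1$, then $\E\Phi=(1+\frac a{b-a-1})\|R\|^2\le2\|R\|^2$; see \cite[Section~10.1]{HMT}. Now let $b\ge4a$. We have $\sigma_{\min}(G_1)\ge\sqrt b-\sqrt a-x$ by \cite[Theorem~II.13]{DS}, and $\|G_2R\|\le(\sqrt b+x)\|R\|$ by Gaussian concentration. Each bound fails with probability at most $e^{-x^2/2}$. With $x=\sqrt b/4$, we obtain $\Phi\le26\|R\|^2$ with probability at least $1-2e^{-b/32}$.

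Split the singular value decomposition $Z=U_1\Sigma_1V_1^\top+U_2\Sigma_2V_2^\top$ after $r$ terms, so that $\|\Sigma_2\|=d(Z)$. The deterministic bound \cite[Theorem~9.1]{HMT} states that $\|(I-QQ^\top)Z\|^2\le\Phi$ with $G_i=\Omega^\top V_i$ and $R=\Sigma_2^\top$, provided that $G_1$ has full column rank. This holds almost surely.

Next, condition on $\Omega$, complete $Q$ to an orthogonal matrix $[Q,Q_\perp]$, and take $G_1=\Psi^\top Q$, $G_2=\Psi^\top Q_\perp$ and $R=Q_\perp^\top Z$. Almost surely $\mathcal N=QQ^\top Z+QG_1^+G_2R$, so that $\|\mathcal N-Z\|^2=\Phi$, while $\|R\|=\|(I-QQ^\top)Z\|$. Combining the two stages gives $\E\|\mathcal N-Z\|^2\le4d(Z)^2$ in case (a). In case (b) it gives $\|\mathcal N-Z\|\le26d(Z)$ with the stated probability. Finally, apply \eqref{eq:trunc}.
\end{proof}

\section{Parallel integrators of arbitrary order}\label{sec:methods}
The bases of \cite{Kusch,HKS} aim to represent the solution throughout a time step. It turns out to be enough to represent it at $q$ Gauss nodes. The projection error is then of size $h^q$, but it cancels in the integral over the step, as in Gauss collocation \cite[Section~II.7]{HNW}. This leads to Variant~1.

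Variant~2 replaces $\wh V$ and $\wh U$ by Gaussian matrices that stay fixed on all of $[0,T]$. The factors $K$ and $L$ are then linear sketches, which can be updated without loss \cite{TYUC}. Truncated matrices are used as arguments of $F$, but never as initial values of the next step. The difficulty is that Lemma~\ref{le:sketch} requires the sketched matrix to be independent of $\Omega$ and $\Psi$. This fails once a reconstruction is fed back into its own sketches. We therefore use a chain of independent sketches, each driven by the previous one, on successively finer grids. Fresh randomness in each iteration is a known device \cite{PW,EHJK}, and the coarse-to-fine schedule is the nested iteration of multigrid methods \cite{Hackbusch}. Picard iteration with low-rank truncation is also used in \cite{BDS}.

\subsection{Variant 1}
Let $p=2q$, and let $c_i$ and $b_i$, $1\le i\le q$, be the Gauss nodes and weights on $[0,1]$. Given $Y_{k-p+1},\dots,Y_k$, set $\tau_i=t_k+c_ih$ and proceed as follows.
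\begin{enumerate}
\item \textbf{Extrapolate}: Let $\overline Y(t)$ be the polynomial of degree less than $p$ that interpolates these $p$ values. Compute $X_i=\trunc{\overline Y(\tau_i)}=U_iS_iV_i^\top$, where $U_i$ and $V_i$ have $r$ orthonormal columns and $S_i$ may be singular. Set
\[
\wh U=\orth([U_1,\dots,U_q]),\qquad\wh V=\orth([V_1,\dots,V_q]).
\]
\item \textbf{K-, L- and S-step}: Solve \eqref{eq:KLS} in parallel.
\item \textbf{Augment and truncate}: Form $\wh Y$ by \eqref{eq:assemble} and set $Y_{k+1}=\trunc{\wh Y}$.
\end{enumerate}
The bases need not contain those of $Y_k$. The starting values $Y_1,\dots,Y_{p-1}$ can be computed by a one-step method, for example that of \cite{HKS}.

\subsection{Variant 2}
Let $p,J\ge1$, $N=2^Jp$ and $h=T/N$. For $j=1,\dots,J$, \emph{level $j$} divides $[0,T]$ into $2^j$ intervals of length
\[
H_j=2^{-j}T=ph_j,\qquad h_j=2^{J-j}h.
\]
The nodes of such an interval $[a,a+H_j]$ are $\tau_i=a+(i-1)h_j$, $1\le i\le p$. They belong to the grid $\{t_k\}$. Let $\chi_1,\dots,\chi_p$ be their Lagrange polynomials.

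Draw independent Gaussian matrices $\Omega_j\in\R^{n\times\ell}$ and $\Psi_j\in\R^{m\times\ell'}$, and set $K_j(0)=Y_0\Omega_j$ and $L_j(0)=Y_0^\top\Psi_j$. The approximations on the levels are
\[
Y^0(t)=Y_0,\qquad Y^j(t)=\trunc{\mathcal N(K_j(t),L_j(t);\Psi_j)}\quad(j\ge1).
\]
Level $j$ is advanced over its next interval $[a,a+H_j]$ as follows.
\begin{enumerate}
\item \textbf{Advance the coarser level}: If $j>1$ and level $j-1$ has not yet passed $a$, advance it over its next interval. The current interval of level $j-1$ now contains $[a,a+H_j]$.
\item \textbf{Reconstruct}: Compute $X_i=Y^{j-1}(\tau_i)$ for $1\le i\le p$, in parallel.
\item \textbf{K- and L-step}: Integrate from $a$ to $a+H_j$, in parallel,
\begin{equation}\label{eq:sketchstep}
\dot K_j(t)=\sum_{i=1}^p\chi_i(t)F(\tau_i,X_i)\Omega_j,\qquad
\dot L_j(t)=\sum_{i=1}^p\chi_i(t)F(\tau_i,X_i)^\top\Psi_j.
\end{equation}
Keep the resulting polynomials $K_j$ and $L_j$, and discard those of the previous interval.
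\end{enumerate}
The integrator advances level $J$ from $0$ to $T$ and returns $Y_k=Y^J(t_k)$ for $1\le k\le N$.

\subsection{Computational costs}
In Variant~1, the equations \eqref{eq:KLS} have at most $qr$ columns, and no other evaluation of $F$ is needed. The matrix $\wh Y$ has rank at most $(p+1)r$. Extrapolation and truncation are done in factorized form, with $O((m+n)p^2r^2+p^4r^3)$ operations per step.

For Variant~2, take $\ell=2r+1$ and $\ell'=4r+3$. All levels together have $\sum_j2^jp<2N$ nodes. At each node, $F$ is evaluated at one matrix of rank at most $r$, and the value or its transpose is applied to $6r+4$ vectors in total. The whole integration thus takes fewer than $(12r+8)N$ matrix-vector products, for every order $p$. They are arranged in fewer than $2N/p$ rounds, and the products within a round are independent of each other. The remaining work is $O((m+n)r(r+p)N)$. The storage is $O((m+n)prJ)$ with $J=\log_2(N/p)$. Neither variant forms an $m\times n$ matrix if products with $F$ can be computed from the factors.

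\section{Robust error bounds}\label{sec:error}
In this section, $C$ denotes constants that depend only on $p$, $L_F$, $M$ and $T$. In particular, they do not depend on $h$, $r$, $m$, $n$ or any singular value. We first state the two results.

\begin{theorem}\label{th:gauss}
Let $p=2q$ and assume (A1)--(A5). If $Y_0,\dots,Y_{p-1}$ have rank at most $r$ and errors at most $\delta$, then Variant~1 satisfies
\[
\|Y_k-A(t_k)\|\le C(\delta+h^{2q}+\eps_r),\qquad0\le kh\le T.
\]
\end{theorem}

\begin{theorem}\label{th:main}
Let $p\ge1$ and assume only (A1)--(A3).
\begin{enumerate}
\item[(a)] If $\ell\ge2r+1$ and $\ell'\ge2\ell+1$, then Variant~2 satisfies
\[
\max_{0\le k\le N}\bigl(\E\|Y_k-A(t_k)\|^2\bigr)^{1/2}\le C(\delta+h^p+\eta_r).
\]
\item[(b)] Let $0<\gamma<1$. If $\ell\ge\max\{4r,\,32\log(12N/\gamma)\}$ and $\ell'\ge4\ell$, then, with probability at least $1-\gamma$,
\[
\max_{0\le k\le N}\|Y_k-A(t_k)\|\le C(\delta+h^p+\eta_r).
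\]
\end{enumerate}
\end{theorem}

Every sequence of matrices of rank at most $r$ has error at least $\eta_r$ at some grid point. For $Y_0=\trunc{A_0}$ we can take $\delta=\eta_r$. Variant~2 is therefore optimal up to a constant factor as soon as $h^p\le\eta_r$. The first lemma shows that under (A4),
\[
\eta_r\le e^{L_FT}(\delta+T\eps_r),
\]
so Theorem~\ref{th:main} also yields a bound of the usual form. The lemma is a version of \cite[Lemma~1]{KV} that allows rank-deficient data.

\begin{lemma}\label{le:dist}
Under (A1) and (A4), every solution of $\dot Z=F(t,Z)$ satisfies
\[
d(Z(t))\le e^{L_F(t-a)}\bigl(d(Z(a))+(t-a)\eps_r\bigr),\qquad a\le t.
\]
\end{lemma}
\begin{proof}
If $d(Z(t))>0$, then $X=\trunc{Z(t)}$ has rank exactly $r$. Choose a smooth curve in $\mathcal M_r$ through $X$ with velocity $P(X)F(t,X)$. Comparing $Z$ with this curve bounds the upper right derivative of $d(Z(\cdot))$ at $t$ by
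\[
\|F(t,Z(t))-P(X)F(t,X)\|\le L_F\,d(Z(t))+\eps_r.
\]
Since $d(Z(\cdot))$ is continuous, the claim follows from Gronwall's inequality, applied from the last zero of $d(Z(\cdot))$ in $[a,t]$, or from $a$ if there is none.
\end{proof}

We turn to Variant~1. Recall that the Gauss rule on an interval of length $h$ has positive weights, and that its error is at most $Ch^{2q+1}$ times the maximum of the $2q$-th derivative of the integrand. The next lemma provides the cancellation.

\begin{lemma}\label{le:super}
Assume (A1), (A2) and (A5) with $p=2q$. Let $\Pi$ be an orthogonal projector on $\R^{m\times n}$, and suppose that
\[
\|Y_k-A(t_k)\|\le\rho,\qquad\|(I-\Pi)A(\tau_i)\|\le\rho\quad(1\le i\le q).
\]
Then the solution of $\dot W=\Pi F(t,W)$, $W(t_k)=\Pi Y_k$, satisfies
\[
\bigl\|W(t_{k+1})-W(t_k)-\Pi\bigl(A(t_{k+1})-A(t_k)\bigr)\bigr\|\le Ch(\rho+h^{2q}).
\]
\end{lemma}
\begin{proof}
Put $R=(I-\Pi)A$ and $\Delta=W-\Pi A$, so that $W-A=\Delta-R$. We must bound $\Delta(t_{k+1})-\Delta(t_k)$. The derivatives of $R$ are bounded by $M$. Interpolation at $\tau_1,\dots,\tau_q$ therefore gives $\|R(t)\|\le C(\rho+h^q)$ on $[t_k,t_{k+1}]$. Since $\dot\Delta=\Pi(F(t,W)-F(t,A))$ and $\|\Delta(t_k)\|\le\rho$, Gronwall's inequality gives the same bound for $\Delta$. By (A1) and (A5),
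\[
\dot\Delta=\Pi\mathcal J(t)(\Delta-R)+g,\qquad
\|g\|\le C\min\{\|\Delta-R\|,\|\Delta-R\|^2\}\le C(\rho+h^{2q}).
\]
In the last step, the quadratic bound is used if $\rho\le h^q$ and the linear bound otherwise.

Let $\mathcal E$ solve $\dot{\mathcal E}=-\mathcal E\Pi\mathcal J$ with $\mathcal E(t_{k+1})=I$, and put $\mathcal G=\mathcal E\Pi\mathcal J$. Variation of constants yields
\[
\Delta(t_{k+1})-\Delta(t_k)=(\mathcal E(t_k)-I)\Delta(t_k)
+\int_{t_k}^{t_{k+1}}\mathcal Eg\,dt-\int_{t_k}^{t_{k+1}}\mathcal GR\,dt.
\]
The first two terms are bounded by $Ch(\rho+h^{2q})$. The map $\mathcal G$ and its first $q$ derivatives are bounded independently of $\Pi$. Let $\mathcal G_0$ be its Taylor polynomial of degree $q-1$ at $t_k$. Then
\[
\Bigl\|\int_{t_k}^{t_{k+1}}(\mathcal G-\mathcal G_0)R\,dt\Bigr\|\le Ch^{q+1}(\rho+h^q).
\]
The $2q$-th derivative of $\mathcal G_0R$ is bounded by $C$, so the Gauss rule gives
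\[
\Bigl\|\int_{t_k}^{t_{k+1}}\mathcal G_0R\,dt\Bigr\|
\le h\sum_{i=1}^qb_i\|\mathcal G_0(\tau_i)R(\tau_i)\|+Ch^{2q+1}\le Ch(\rho+h^{2q}).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:gauss}]
For $k\ge p-1$, put
\[
e_k=\max_{i\le k}\|Y_i-A(t_i)\|,\qquad\rho_k=e_k+h^p+\eps_r.
\]
Polynomial extrapolation gives $\|\overline Y(\tau_i)-A(\tau_i)\|\le C(e_k+h^p)$. Since $d(A(t_k))\le e_k$, Lemma~\ref{le:dist} gives $d(A(\tau_i))\le C\rho_k$. Hence, by \eqref{eq:trunc},
\begin{equation}\label{eq:pred}
\|X_i-A(\tau_i)\|\le C\rho_k.
\end{equation}
We have $\Pi_\nu X_i=X_i$ for $\nu\in\{K,L,S\}$. Thus Lemma~\ref{le:super} applies to all three equations \eqref{eq:galerkin}, with $\rho=C\rho_k$.

It remains to treat the block $\Pi_\perp$. Condition (A4) implies
\[
\|(I-U_iU_i^\top)F(\tau_i,X_i)(I-V_iV_i^\top)\|\le\eps_r;
\]
if $S_i$ is singular, approximate it by invertible matrices. Therefore $\|\Pi_\perp F(\tau_i,X_i)\|\le\eps_r$. The Gauss rule for $\dot A$ and \eqref{eq:pred} now give
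\[
\|\Pi_\perp(A(t_{k+1})-A(t_k))\|\le h\sum_{i=1}^qb_i\|\Pi_\perp F(\tau_i,A(\tau_i))\|+Ch^{p+1}\le Ch\rho_k.
\]
Adding the four blocks and using \eqref{eq:assemble}, we obtain
\begin{equation}\label{eq:increment}
\|\wh Y-Y_k-(A(t_{k+1})-A(t_k))\|\le Ch\rho_k.
\end{equation}

Let $Z$ solve $\dot Z=F(t,Z)$ with $Z(t_k)=Y_k$. Then $\|Z(t)-A(t)\|\le e^{L_Fh}e_k$ on the step, so the increments of $Z$ and $A$ differ by at most $Che_k$. With \eqref{eq:increment}, this gives $\|\wh Y-Z(t_{k+1})\|\le Ch\rho_k$. By Lemma~\ref{le:dist}, $d(Z(t_{k+1}))\le Ch\eps_r$. As in \cite{KV}, the truncation is therefore harmless: \eqref{eq:trunc} yields $\|Y_{k+1}-Z(t_{k+1})\|\le Ch\rho_k$. Consequently,
\[
e_{k+1}\le(1+Ch)e_k+Ch(h^p+\eps_r),\qquad e_{p-1}\le\delta,
\]
and the theorem follows.
\end{proof}

For Variant~2, let $\mathcal I_j$ denote piecewise polynomial interpolation at the nodes of level $j$. Its Lebesgue constant $\Lambda_p=\max_t\sum_i|\chi_i(t)|$ depends only on $p$. We introduce the matrices
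\begin{equation}\label{eq:Zj}
Z_j(t)=Y_0+\int_0^t\mathcal I_j\bigl[F(\cdot,Y^{j-1}(\cdot))\bigr](\xi)\,d\xi,
\end{equation}
which are never computed. By \eqref{eq:sketchstep},
\begin{equation}\label{eq:exactsketch}
K_j(t)=Z_j(t)\Omega_j,\qquad L_j(t)=Z_j(t)^\top\Psi_j.
\end{equation}
The function $Z_j$ depends only on the random matrices of the levels $1,\dots,j-1$. It is thus independent of $(\Omega_j,\Psi_j)$.

Let $\Gamma_j$ be the set of nodes of level $j+1$ for $0\le j<J$, and let $\Gamma_J=\{t_0,\dots,t_N\}$. We treat both parts of Theorem~\ref{th:main} together. In case (a), set $\nrm X=(\E\|X\|^2)^{1/2}$ and $\kappa=5$. In case (b), set $\nrm X=\|X\|$ and $\kappa=53$.

\begin{lemma}\label{le:reconstruct}
For all $1\le j\le J$ and $t\in\Gamma_j$,
\begin{equation}\label{eq:reconstruct}
\nrm{Y^j(t)-A(t)}\le\kappa\eta_r+(\kappa+1)\nrm{Z_j(t)-A(t)}.
\end{equation}
In case (b), these inequalities hold simultaneously with probability at least $1-\gamma$.
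\end{lemma}
\begin{proof}
Condition on the levels $1,\dots,j-1$. By \eqref{eq:exactsketch} and independence, Lemma~\ref{le:sketch} applies to $Z_j(t)$. Since $t$ is a grid point,
\[
d(Z_j(t))\le\eta_r+\|Z_j(t)-A(t)\|.
\]
In case (a), taking the full expectation gives $\nrm{Y^j(t)-Z_j(t)}\le\kappa(\eta_r+\nrm{Z_j(t)-A(t)})$, and \eqref{eq:reconstruct} follows from the triangle inequality. In case (b), the same inequality fails with probability at most $4e^{-\ell/32}$ for each pair $(j,t)$. There are at most $3N$ such pairs, and $12Ne^{-\ell/32}\le\gamma$.
\end{proof}

From now on we work, in case (b), on the event of Lemma~\ref{le:reconstruct}. Define
\[
\lambda=2^{p+1}(\kappa+1)\Lambda_pL_F,\qquad
E_j=\max_{t\in\Gamma_j}e^{-\lambda t}\nrm{Y^j(t)-A(t)}.
\]

\begin{lemma}\label{le:level}
For $1\le j\le J$,
\[
E_j\le\kappa\eta_r+(\kappa+1)(\delta+TMh_j^p)+2^{-(p+1)}e^{\lambda H_j}E_{j-1}.
\]
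\end{lemma}
\begin{proof}
Subtracting the integral form of \eqref{eq:ode} from \eqref{eq:Zj} gives
\[
Z_j(t)-A(t)=Y_0-A_0+\int_0^t(\mathcal I_j\dot A-\dot A)\,d\xi
+\int_0^t\mathcal I_j\bigl[F(\cdot,Y^{j-1})-F(\cdot,A)\bigr]\,d\xi.
\]
Let $\xi$ lie in an interval of level $j$ with nodes $\tau_1,\dots,\tau_p$. The $i$-th nearest node is within $ih_j$ of $\xi$, so $\prod_i|\xi-\tau_i|\le p!\,h_j^p$. The first integrand is therefore bounded by $Mh_j^p$. Moreover, $\tau_i\in\Gamma_{j-1}$ and $\tau_i\le\xi+H_j$. In the norm $\nrm\cdot$, the second integrand is thus bounded by
\[
L_F\sum_{i=1}^p|\chi_i(\xi)|\,\nrm{Y^{j-1}(\tau_i)-A(\tau_i)}\le\Lambda_pL_F\,e^{\lambda(\xi+H_j)}E_{j-1}.
\]
Integration yields
\[
\nrm{Z_j(t)-A(t)}\le\delta+TMh_j^p+\frac{\Lambda_pL_F}{\lambda}\,e^{\lambda(t+H_j)}E_{j-1}.
\]
Insert this into \eqref{eq:reconstruct} and multiply by $e^{-\lambda t}\le1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
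We have $E_0\le\delta+TM$ and $\sum_{j=1}^JH_j<T$. Iterating Lemma~\ref{le:level} and using $h_{J-i}=2^ih$ gives
\[
e^{-\lambda T}E_J\le\sum_{i=0}^{J-1}2^{-(p+1)i}\Bigl(\kappa\eta_r+(\kappa+1)\bigl(\delta+TM2^{pi}h^p\bigr)\Bigr)+2^{-(p+1)J}(\delta+TM).
\]
The geometric sums are at most $2$, and $2^{-J}=ph/T$. Hence, for $1\le k\le N$,
\[
\nrm{Y_k-A(t_k)}\le e^{2\lambda T}\Bigl(2\kappa\eta_r+(2\kappa+3)\delta+\bigl(2\kappa+2+(p/T)^p\bigr)TMh^p\Bigr).
\]
The case $k=0$ is (A3).
\end{proof}

\begin{remark}
Suppose that every matrix $Y_{k+1}$ in Variant~1, or $Y^j(t)$ in Variant~2, is truncated further with a tolerance $\vartheta$. This adds $\vartheta$ to the recursion for $e_k$, or to Lemma~\ref{le:level}. The bound of Theorem~\ref{th:gauss} then gains the usual term $Ck\vartheta$. The bounds of Theorem~\ref{th:main} gain only $C\vartheta$.
\end{remark}

\begin{remark}
Our bounds also cover the term $\eps_{2r}+h\eps_r$ in Theorem~\ref{th:known}. If $m,n\ge3r$, the smallest constants in (A4) satisfy $\eps_r\le\sqrt2\,\eps_{2r}$. To see this, view the normal component of $F$ at $Y\in\mathcal M_r$ as an $(m-r)\times(n-r)$ matrix. It has at least $2r$ singular values, counting zeros. Let $U',V'$ contain the singular vectors of the $r$ smallest ones. As $x\downarrow0$, the normal component at $Y+xU'V'^\top\in\mathcal M_{2r}$ tends to the one at $Y$ with these $r$ terms removed. This limit retains at least half of the squared norm.
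\end{remark}

\section{Lower bounds}\label{sec:lower}
The first result concerns the size of the bases in the parallel step of Section~\ref{sec:parallel}.

\begin{proposition}\label{pr:rank}
Let $q\ge1$ and $m=n\ge qr$. There are two smooth vector fields $F_\pm$ on $[0,1]$ with a common solution $A(t)\in\mathcal M_r$, satisfying (A1)--(A5) with $\delta=\eps_r=0$, and constants $c,h_0>0$ with the following property. If $h\le h_0$ and $\wh U,\wh V$ are any bases with fewer than $qr$ columns each, then the augmented solutions $\wh Y^\pm$ computed from $Y_0=A(0)$ satisfy
\[
\max_\pm\|\wh Y^\pm-A(h)\|\ge ch^{2q-1}.
\]
\end{proposition}
\begin{proof}
In this proof, constants may depend on $q$ and $r$, but not on $h$ or the bases. Let $\mathrm e_i$ be the unit vectors. Define the matrix $D$ by $D\mathrm e_i=\mathrm e_{i+r}$ for $i\le(q-1)r$ and $D\mathrm e_i=0$ otherwise. Put
\begin{gather*}
B(t)=e^{tD}[\mathrm e_1,\dots,\mathrm e_r],\qquad A(t)=e^{4t}B(t)B(t)^\top,\qquad\varphi(x)=xe^{-x},\\
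F_\pm(t,Y)=DY+YD^\top+4Y\pm\varphi(\|Y-A(t)\|^2)\,Y.
\end{gather*}
Both fields are globally Lipschitz and tangent to $\mathcal M_r$, and $A$ solves both equations. Condition (A5) holds with $\mathcal J(t)Y=DY+YD^\top+4Y$.

Let $W_\nu^\pm$ solve \eqref{eq:galerkin} for $F_\pm$, and let $W_\nu^0$ solve it with the $\varphi$-term omitted. Then
\[
W_\nu^\pm(h)=\exp(\pm I_\nu^\pm)\,W_\nu^0(h),\qquad
I_\nu^\pm=\int_0^h\varphi(\|W_\nu^\pm-A\|^2)\,dt.
\]
These solutions are bounded uniformly in the bases, so $\varphi(x)\ge cx$ for all arguments that occur.

There is a unit vector $w$ in the span of $\mathrm e_1,\dots,\mathrm e_{qr}$ with $\wh V^\top w=0$. Let $w_0,\dots,w_{q-1}\in\R^r$ be its blocks. For $\nu\in\{K,S\}$ we have $W_\nu^\pm w=0$. Since $B^\top B\succeq I$,
\[
\|W_\nu^\pm(t)-A(t)\|\ge\|A(t)w\|\ge\|B(t)^\top w\|=\Bigl\|\sum_{i=0}^{q-1}\frac{t^i}{i!}w_i\Bigr\|.
\]
Rescaling $t$ and using the equivalence of norms on polynomials of degree less than $q$ gives
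\[
I_\nu^\pm\ge c\sum_{i=0}^{q-1}h^{2i+1}\|w_i\|^2\ge ch^{2q-1}.
\]
The case $\nu=L$ follows by transposition. Hence $W_\nu^+(h)-W_\nu^-(h)=\beta_\nu W_\nu^0(h)$ with $\beta_\nu\ge ch^{2q-1}$. The blocks in \eqref{eq:assemble} are orthogonal, and $\mathcal Q_\nu W_\nu^0(h)=\mathcal Q_\nu Y_0+O(h)$. Therefore
\[
\|\wh Y^+-\wh Y^-\|\ge ch^{2q-1}\bigl(\|(I-\Pi_\perp)Y_0\|-Ch\bigr).
\]
This proves the claim if $\|\Pi_\perp Y_0\|\le\frac34\|Y_0\|$. Otherwise, use $\Pi_\perp\wh Y^\pm=\Pi_\perp Y_0$ and $\|DY_0+Y_0D^\top\|\le2\|Y_0\|$ to obtain
\[
\|\wh Y^\pm-A(h)\|\ge\|\Pi_\perp(A(h)-Y_0)\|\ge h\bigl(4\|\Pi_\perp Y_0\|-2\|Y_0\|\bigr)-Ch^2\ge h\|Y_0\|-Ch^2,
\]
which is at least $ch^{2q-1}$ for small $h$.
\end{proof}

Thus a local error $O(h^{p+1})$ before truncation requires $\lceil p/2\rceil r$ columns in at least one basis. This applies to every rule that selects the same bases for $F_+$ and $F_-$, even one that knows the entire exact solution. It does not cover rules that probe $F$ away from the solution.

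The second result shows that randomization is necessary in Theorem~\ref{th:main}. It is a standard adversary argument; for a related example, see \cite[Example~1]{LCK}.

\begin{proposition}\label{pr:det}
Let $Y_0=A_0$ have rank at most $r$, and let $\eps>0$. Consider a deterministic algorithm that accesses $F$ only through products $F(t,Y)v$ and $F(t,Y)^\top u$, with adaptively chosen $t,Y,u,v$. Suppose that, for $F=0$, the vectors $u$ and $v$ it uses span proper subspaces of $\R^m$ and $\R^n$. Then there is a constant vector field with $\|F\|=\eps$ for which (A4) holds with $\eps_r=\eps$ and $\eta_r\le\sigma_r(A_0)$, but the error of the algorithm at time $T$ is at least $T\eps$.
\end{proposition}
\begin{proof}
Choose unit vectors $u_*$ and $v_*$ orthogonal to the two subspaces. For $F=\pm\eps u_*v_*^\top$, all requested products vanish, so the algorithm behaves as it does for $F=0$. The two exact solutions $A_0\pm t\eps u_*v_*^\top$ are at distance $2T\eps$ at time $T$. One of them is therefore at distance at least $T\eps$ from the output. Removing the $r$-th singular term of $A_0$ shows that $\eta_r\le\sigma_r(A_0)$ for both.
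\end{proof}

The hypothesis holds whenever fewer than $\min(m,n)$ products are used. Fix $\eps$, take $\sigma_r(A_0)$ and $h$ small, and then take $m$ and $n$ large. It follows that no deterministic integrator of this kind, with a dimension-independent number of products, has an error bound $C(\delta+h^p+\eta_r)$. In particular, the term $\eps_r$ in Theorem~\ref{th:gauss} is sharp up to a constant factor.

\section{Conclusion and outlook}
With bases placed at the Gauss nodes, the parallel BUG integrator has robust order $2q$ at rank $qr$. With a chain of random bases, the assumption on normal components can be removed for every order. The resulting error is within a constant of the best rank $r$ error, up to the initial and time discretization errors.

Some questions remain open. We do not know whether the logarithmic factor in the storage of Variant~2 can be avoided. The constant in Theorem~\ref{th:main} grows exponentially in $2^p\Lambda_pL_FT$, and we have not tried to optimize it. Bounds for stiff problems that are independent of $L_F$, and extensions to tree tensor networks, are not addressed here.

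\end{document}
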